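\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\autfL}{Autf_L}
\DeclareMathOperator{\galL}{Gal_L}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}

\newcommand{\C}{{\mathfrak C}}

\begin{document}

\title{Thick formulas and closures of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gismatullin and Newelski described the orbit equivalence relation of the closure
of a subgroup of the Lascar group, extending Lascar's formula
$E_{KP}=\Theta\circ\overline{E_L}$. We give a short self-contained proof of their
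theorem. It rests on one observation: the closure of a Lascar invariant set is the
intersection of its neighbourhoods with respect to the thick formulas. Neither
Ziegler's weak openness lemma nor the joint continuity of multiplication in the
Lascar group is needed.

We also shorten the proof of their criterion for $G$-compactness of a structure
expanded by an affine copy of a definable group.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complete theory $T$ and a monster model $\C$ of $T$. A \emph{small model} is
an elementary submodel of $\C$ of power $|T|$. Tuples have length at most $|T|$, and
a \emph{sort} may be a product of up to $|T|$ sorts of $\C$. Unless we specify
otherwise, $\bigwedge$-definable sets may use parameters. We freely use two
consequences of saturation: a projection of a $\bigwedge$-definable set is
$\bigwedge$-definable, and a $\bigwedge$-definable set which is invariant over $A$,
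where $|A|\le|T|$, is $\bigwedge$-definable over $A$.

For $H\subseteq\aut(\C)$ put $Hb=\{h(b):h\in H\}$, and let $E_H(a,b)$ mean that
$a\in Hb$. For binary relations $R,S$ and a set $Y$ put
\[R[Y]=\{a:(\exists c\in Y)\,R(a,c)\},\quad
R\circ S=\{(a,b):(\exists c)\,(R(a,c)\wedge S(c,b))\}.\]
The groups $\aut(\C/M)$, for small models $M$, generate a normal subgroup
$\autfL(\C)$ of $\aut(\C)$, with orbit relation $E_L$. The sets preserved by
$\autfL(\C)$ are called \emph{Lascar invariant}. The \emph{Lascar group} $\galL(T)$
is the quotient of $\aut(\C)$ by $\autfL(\C)$, and $j$ denotes the quotient map.

\begin{definition}
Let $\theta(x,y)$ be a symmetric formula without parameters. An \emph{antichain}
for $\theta$ is a sequence $(a_i)$ such that $\neg\theta(a_i,a_k)$ whenever $i<k$.
The formula is \emph{thick} if the lengths of its antichains have a finite bound.
The partial type consisting of the thick formulas is denoted by $\Theta(x,y)$.
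\end{definition}

Thick formulas are reflexive (consider a constant sequence), and by Ramsey's theorem
they are closed under conjunction. We need one more standard fact
\cite[Lemma 7]{ziegler}, and we include its proof.

\begin{lemma}\label{lem:theta}
$\Theta\subseteq E_L$. Hence $\Theta[Y]\subseteq Y$ for every Lascar invariant
set $Y$.
\end{lemma}
\begin{proof}
Let $m$ enumerate a small model. For $\psi\in\tp(m)$ and formulas
$\varphi_1,\dots,\varphi_n$ without parameters, the formula
\[(\exists z)\Big(\psi(z)\wedge\bigwedge_{i\le n}
\big(\varphi_i(x,z)\leftrightarrow\varphi_i(y,z)\big)\Big)\]
is thick: among any $2^n+1$ tuples, two satisfy it with $z=m$. So if $\Theta(a,b)$,
then by saturation $a\equiv_{m'}b$ for some $m'\equiv m$, and $m'$ enumerates a
small model.
\end{proof}

Now fix small models $M,N$ and an enumeration $m$ of $M$. Let $S_M(N)$ be the compact
space of types over $N$ of conjugates of $m$. The topology of $\galL(T)$ is the
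quotient topology for the map
\[\nu\colon S_M(N)\rightarrow\galL(T),\qquad \tp(f(m)/N)\mapsto j(f).\]
(This map is well defined: if $hf(m)=g(m)$ with $h\in\aut(\C/N)$, then $g^{-1}hf$
fixes $M$.) The theory $T$ is \emph{$G$-compact} if this topology is Hausdorff.

We call a subset of $\aut(\C)$ \emph{closed} if it is the preimage under $j$ of a
closed set. Suppose that $H$ is a union of cosets of $\autfL(\C)$. Then $Hm$ is the
set of realizations of the types in $\nu^{-1}[j[H]]$, and it is invariant over $N$.
So for such $H$ the definition of the topology reads
\begin{equation}\label{eq:closed}
H\text{ is closed}\ \Longleftrightarrow\ Hm\text{ is $\textstyle\bigwedge$-definable}.
\end{equation}

For a $\emptyset$-invariant relation $E$, let $\overline{E}$ be its closure in the
space of types over $\emptyset$, that is, the smallest relation which contains $E$
and is $\bigwedge$-definable over $\emptyset$. Let $E_{KP}$ be the finest bounded
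equivalence relation $\bigwedge$-definable over $\emptyset$. The following theorem is
due to Lascar; for this form see also Ziegler's note \cite{note}.

\begin{theorem}[{\cite[Corollary 2.6]{clpz}}]\label{th:lascar}
$E_{KP}=\Theta\circ\overline{E_L}$.
\end{theorem}

Gismatullin and Newelski \cite[Theorem 2.3]{gn} extended it to groups $G$ between
$\autfL(\C)$ and $\aut(\C)$. They showed that the orbit relation of the closure of
$G$ is the finest $\bigwedge$-definable equivalence relation containing $E_G$, and
that it equals $\Theta\circ\overline{E_G}$ when $G$ is normal. Their proof takes two
substantial results from \cite{ziegler}: a weak openness property of $\nu$
\cite[Lemma 12]{ziegler}, and the theorem that $\galL(T)$ is a topological group.
Kim and Lee \cite[1.16--1.20]{kl} later simplified the proofs of both. They show that
each type is an interior point of its $\theta$-neighbourhood in $S_M(M)$, transport
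such neighbourhoods along Lascar strong automorphisms, and deduce first weak openness
and then continuity of multiplication. Ziegler's proof of Theorem \ref{th:lascar} in
\cite{note} also starts from an open mapping lemma.

In Section 2 we prove the theorem of Gismatullin and Newelski without these results.
Instead of studying neighbourhoods of types, we write down the closure of a Lascar
invariant set $Y$ in $\C$ itself, as
\[\bigcap_{\theta\text{ thick}}\theta[Y].\]
The invariance of this set is evident, and choosing maximal antichains inside $Y$
shows that it is $\bigwedge$-definable (Lemma \ref{lem:key}). Taking an orbit of $G$
for $Y$ reduces the formula $\Theta\circ\overline{E_G}$ to one chain of inclusions,
for all tuples at once.

In Section 3 we turn to the other topic of \cite{gn}, the Lascar group of a
structure with an added affine sort, and read off the criterion for $G$-compactness
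from a single orbit.

Several ingredients are borrowed. Maximal antichains are the usual way of exploiting
thickness; in \cite[Lemma 1.16]{kl}, which follows \cite{ziegler}, they are chosen in
a complete type over a model. Lemma \ref{lem:key} is close in content to weak
openness, so our contribution lies in its formulation and proof. Lemma
\ref{lem:dict} and its use in Theorem \ref{th:main}(i) follow \cite[Section 2]{gn},
and the treatment of inverses in Corollary \ref{cor:group} is that of
\cite[Proposition 1.11]{kl}. The group computation in Section 3 is the one from
\cite{gn}, which builds on \cite[Section 7]{ziegler}.

\section{Closures of orbits}

We begin by passing between closed sets of automorphisms and $\bigwedge$-definable
sets of tuples.

\begin{lemma}\label{lem:dict}
\begin{enumerate}
\item[(i)] If $H\subseteq\aut(\C)$ is closed, then $E_H$ is $\bigwedge$-definable on
every sort.
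\item[(ii)] If $Y$ is Lascar invariant and $\bigwedge$-definable, and $b$ is a tuple
of the same sort, then $H=\{f\in\aut(\C):f(b)\in Y\}$ is closed.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $H$ is a union of cosets of $\autfL(\C)$. By \eqref{eq:closed} it
suffices to note, for (i) and (ii) respectively, that
\begin{align*}
a\in Hb\ &\Longleftrightarrow\ (\exists z\in Hm)\ az\equiv bm,\\
z\in Hm\ &\Longleftrightarrow\ (\exists a\in Y)\ az\equiv bm.
\end{align*}
Only $\Leftarrow$ in the first line needs a comment. If $az=f(bm)$ and $z=h(m)$ with
$h\in H$, then $h^{-1}f$ fixes $M$, so $f\in H$.
\end{proof}

\begin{corollary}\label{cor:group}
The smallest closed set $K$ containing a subgroup $G$ of $\aut(\C)$ is a subgroup.
If $G$ is normal, then so is $K$.
\end{corollary}
\begin{proof}
For $H$ closed and $f\in\aut(\C)$, the sets
\[(fH)m=f[Hm],\qquad (Hf)m=\{a:E_H(a,f(m))\},\qquad H^{-1}m=\{b:E_H(m,b)\}\]
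are $\bigwedge$-definable by Lemma \ref{lem:dict}(i). Thus translations and inversion
preserve closed sets, and so commute with taking closures. Hence $K^{-1}=K$, and
$gK=K$ for $g\in G$. For $k\in K$ we get $Gk\subseteq K$, and taking closures,
$Kk\subseteq K$. Finally, $fGf^{-1}=G$ implies $fKf^{-1}=K$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $Y$ be a Lascar invariant subset of a sort and let
$\widehat{Y}=\bigcap_{\theta\text{ thick}}\theta[Y]$. Then $\widehat{Y}$ is Lascar
invariant and $\bigwedge$-definable, and for every $\bigwedge$-definable
$D\supseteq Y$,
\begin{equation}\label{eq:key}
Y\subseteq\widehat{Y}\subseteq\Theta[D].
\end{equation}
\end{lemma}
\begin{proof}
Thick formulas have no parameters and are reflexive, so $\widehat{Y}$ is Lascar
invariant and contains $Y$. If $a\in\widehat{Y}$, then the partial type
$\Theta(a,y)\wedge y\in D$ is finitely satisfiable in $Y$, hence realized. This
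gives \eqref{eq:key}.

For each thick $\theta$ choose a maximal antichain $F_\theta$ in $Y$. It is finite,
and by maximality $Y\subseteq\theta[F_\theta]\subseteq\theta[Y]$. So
$D_0=\bigcap_\theta\theta[F_\theta]$ is an intersection of at most $|T|$ definable
sets, and $Y\subseteq D_0\subseteq\widehat{Y}$. By \eqref{eq:key} and Lemma
\ref{lem:theta},
\[\widehat{Y}\subseteq\Theta[D_0]\subseteq\Theta[\widehat{Y}]\subseteq\widehat{Y}.\]
Therefore $\widehat{Y}=\Theta[D_0]$, which is $\bigwedge$-definable.
\end{proof}

Applying \eqref{eq:key} to a Lascar invariant $D$, we see that $\widehat{Y}$ is the
smallest Lascar invariant $\bigwedge$-definable set containing $Y$. In this sense it
is the closure of $Y$.

\begin{theorem}[{\cite[Theorem 2.3]{gn}}]\label{th:main}
Let $G$ be a subgroup of $\aut(\C)$ containing $\autfL(\C)$, and let
$K=j^{-1}[\cl(j[G])]$. The following hold on every sort.
\begin{enumerate}
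\item[(i)] $E_K$ is a bounded equivalence relation which contains $E_G$ and is
$\bigwedge$-definable over every small model. It is contained in every
$\bigwedge$-definable equivalence relation containing $E_G$.
\item[(ii)] If $G\lhd\aut(\C)$, then $E_K=\Theta\circ\overline{E_G}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The set $K$ is the smallest closed set containing $G$. So by Lemma
\ref{lem:dict}(ii), for every Lascar invariant $\bigwedge$-definable set $Y$,
\begin{equation}\label{eq:pass}
Gb\subseteq Y\ \Longrightarrow\ Kb\subseteq Y.
\end{equation}

(i) By Corollary \ref{cor:group} and Lemma \ref{lem:dict}(i), $E_K$ is a
$\bigwedge$-definable equivalence relation, and clearly
$E_L\subseteq E_G\subseteq E_K$. Tuples with the same type over a small model are
therefore $E_K$-equivalent. Hence $E_K$ has at most $2^{|T|}$ classes, and it is
invariant, so $\bigwedge$-definable, over every small model. If $E\supseteq E_G$ is a
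$\bigwedge$-definable equivalence relation, then the $E$-class of any tuple $b$ is
Lascar invariant, is $\bigwedge$-definable and contains $Gb$. By \eqref{eq:pass} it
contains $Kb$.

(ii) Since $K$ is normal, $E_K$ is invariant, so $\bigwedge$-definable, over
$\emptyset$. Thus $\overline{E_G}\subseteq E_K$. Given $b$, the set
$D=\{c:\overline{E_G}(c,b)\}$ is $\bigwedge$-definable and
$Gb\subseteq D\subseteq Kb$. The orbits $Gb$ and $Kb$ are Lascar invariant, and we
obtain
\begin{equation}\label{eq:chain}
Kb\subseteq\widehat{Gb}\subseteq\Theta[D]\subseteq Kb.
\end{equation}
Here the first inclusion is \eqref{eq:pass} for $Y=\widehat{Gb}$, which Lemma
\ref{lem:key} permits, the second is \eqref{eq:key}, and the third is Lemma
\ref{lem:theta}. So $Kb=\Theta[D]$ for every $b$, which is the required equality.
\end{proof}

Theorem \ref{th:lascar} is the case $G=\autfL(\C)$, since every bounded
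$\emptyset$-invariant equivalence relation contains $E_L$. The proof also gives
information about groups which are not normal.

\begin{remark}
For any $G$ and $K$ as in Theorem \ref{th:main}, $E_K(a,b)$ holds if and only if for
every thick $\theta$ there is $g\in G$ with $\theta(a,g(b))$. Moreover
$E_K=\Theta\circ R$ for every $\bigwedge$-definable relation $R$ with
$E_G\subseteq R\subseteq E_K$.
\end{remark}
\begin{proof}
The chain \eqref{eq:chain} holds for every $\bigwedge$-definable $D$ between $Gb$ and
$Kb$. Take $D=Kb$ and $D=\{c:R(c,b)\}$, respectively.
\end{proof}

For the next section we record a well known test for $G$-compactness.

\begin{remark}\label{rem:test}
$T$ is $G$-compact if and only if the orbit $\autfL(\C)m$ is $\bigwedge$-definable.
\end{remark}
\begin{proof}
By \eqref{eq:closed}, the condition says that $\autfL(\C)$ is closed, which is so if
$\galL(T)$ is Hausdorff. Conversely, if $\autfL(\C)$ is closed, then $E_L$ is
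$\bigwedge$-definable by Lemma \ref{lem:dict}(i). The relation $\nu(p)=\nu(q)$ is
then closed in $S_M(N)^2$, being the continuous image of the compact set of types
over $N$ of pairs of $E_L$-equivalent conjugates of $m$. The quotient of a compact
Hausdorff space by a closed equivalence relation is Hausdorff.
\end{proof}

\section{An affine sort}

In this section the letters $M$, $N$ and $G$ have a new meaning. Let $G$ be a group
$\emptyset$-definable in a structure $M$ (if $G$ is only interpretable, we add its
sort to $M$). Let $N=(M,X,\cdot)$, where $X$ is a new sort on which $G$ acts
regularly. Let $N^*=(M^*,X^*,\cdot)$ be a monster model of $\Th(N)$, and let $G^*$
be the group defined in $M^*$.

For each $x\in X^*$, the bijection $g\mapsto g\cdot x$ identifies $(N^*,x)$ with
$M^*$ together with a second copy of $G^*$. Hence $M^*$ is a monster model of
$\Th(M)$, on which $N^*$ induces no new $\bigwedge$-definable sets. Each
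$f\in\aut(M^*)$ has a unique extension $f_x\in\aut(N^*)$ fixing $x$, given by
$f_x(g\cdot x)=f(g)\cdot x$. The small models containing $x$ are the structures
$(M',G(M')\cdot x)$ with $M'\prec M^*$ small.

Fix $x_0\in X^*$ and identify $f$ with $f_{x_0}$. An automorphism which is trivial on
$M^*$ is determined by its value at $x_0$. So these automorphisms are the maps
$\overline{g}\colon h\cdot x_0\mapsto hg^{-1}\cdot x_0$, for $g\in G^*$, and they form
a copy of $G^*$. Thus
\[\aut(N^*)=G^*\rtimes\aut(M^*),\qquad f\,\overline{g}\,f^{-1}=\overline{f(g)}.\]
Write $\Lambda=\autfL(M^*)$, and let $G^*_L$ be the subgroup of $G^*$ generated by
the elements $g^{-1}f(g)$, where $g\in G^*$ and $f\in\Lambda$.

\begin{proposition}[{\cite[Proposition 3.3(3), Corollary 3.6]{gn}}]
\leavevmode
\begin{enumerate}
\item $\autfL(N^*)=G^*_L\rtimes\Lambda$ and
$\galL(\Th(N))=G^*/G^*_L\rtimes\galL(\Th(M))$.
\item $G$-compactness of $\Th(N)$ is equivalent to $G$-compactness of $\Th(M)$
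together with $\bigwedge$-definability of $G^*_L$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The pointwise stabilizer of $(M',G(M')\cdot x)$ is
$\{f_x:f\in\aut(M^*/M')\}$, and $f\mapsto f_x$ is a homomorphism. So $\autfL(N^*)$ is
generated by the $f_x$ with $f\in\Lambda$ and $x\in X^*$. For $x=g\cdot x_0$ we have
\[f_x=\overline{g}^{\,-1}f\,\overline{g}=\overline{g^{-1}f(g)}\,f.\]
Hence $\autfL(N^*)$ is generated by $\Lambda$ (take $g=1$) and $G^*_L$. As $\Lambda$
normalizes $G^*_L$, the first equality follows. In particular
$G^*_L=G^*\cap\autfL(N^*)$ is normal in $G^*$, and passing to the quotient gives the
second equality.

(2) Let $m'$ enumerate a small $M'\prec M^*$. The small model $(M',G(M')\cdot x_0)$
is interdefinable with the tuple $m'x_0$. So by Remark \ref{rem:test}, $\Th(N)$ is
$G$-compact if and only if the $\autfL(N^*)$-orbit of $m'x_0$ is
$\bigwedge$-definable. By (1) this orbit is
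\[\Lambda m'\times(G^*_L\cdot x_0).\]
A product of two nonempty sets is $\bigwedge$-definable exactly when both factors
are. For the first factor this means that $\Th(M)$ is $G$-compact, again by Remark
\ref{rem:test}. For the second it means that $G^*_L$ is $\bigwedge$-definable.
\end{proof}

\begin{thebibliography}{9}

\bibitem{clpz} E. Casanovas, D. Lascar, A. Pillay, M. Ziegler,
\emph{Galois groups of first order theories}, J. Math. Log. 1 (2001), 305--319.

\bibitem{gn} J. Gismatullin, L. Newelski, \emph{$G$-compactness and groups},
Arch. Math. Logic 47 (2008), 479--501. Numbering as in arXiv:0707.2400.

\bibitem{kl} B. Kim, H. Lee, \emph{Automorphism groups over a hyperimaginary},
arXiv:2106.09200.

\bibitem{note} M. Ziegler, \emph{On a theorem of Lascar}, preprint, Freiburg,
October 2000.

\bibitem{ziegler} M. Ziegler, \emph{Introduction to the Lascar group}, in:
Tits buildings and the model theory of groups, London Math. Soc. Lecture Note
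Ser. 291, Cambridge University Press, 2002, 279--298.

\end{thebibliography}

\end{document}
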